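\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}

\title{Optimal expansions for functional estimation\\ in log-concave location families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be i.i.d. with density $e^{-V(x-\theta)}$ in $\R^d$, where $V$ is a known convex function. We estimate $f(\theta)$ for $f\in C^s$, $s>1$, by $f_k(\hat\theta)$, where $f_k$ is obtained from $f$ by iterated bootstrap bias reduction. Assuming only that $V'$ is Lipschitz and that the Fisher information is bounded from below, we show that, for all $n$ and $d$, the error differs from the efficient linear term by $O(\sqrt d/n+(d/n)^{s/2})$ in the subexponential norm. For $d\le n$ no estimator has a smaller remainder, in any such family. The bound holds both for the maximum likelihood estimator and for Pitman's estimator. It sharpens a theorem of Koltchinskii and Wahl, removes from it the Poincar\'e constant and the Lipschitz condition on $V''$, and proves their conjecture on Pitman's estimator. With another equivariant base estimator, we obtain the minimax rate and asymptotic efficiency with no smoothness of $V$ at all, provided that the score is subexponential.
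\end{abstract}

\section{Introduction}

Let $V:\R^d\to\R$ be a known convex function such that $e^{-V}$ is a probability density, and let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with this density. We observe $X_j=\theta+\xi_j$, $j=1,\dots,n$, and wish to estimate $f(\theta)$ for a given smooth $f:\R^d\to\R$. The gradient $V'$ exists almost everywhere. Put
\[
\I:=\E\, V'(\xi)\otimes V'(\xi),\qquad \zeta:=\frac1n\sum_{j=1}^n\I^{-1}V'(\xi_j),\qquad \sigma_f^2(\theta):=\ip{\I^{-1}f'(\theta)}{f'(\theta)}.
\]
Thus $\I$ is the Fisher information. The error of an efficient estimator should be close to $\ip{f'(\theta)}{\zeta}$, a centered r.v. with variance $\sigma_f^2(\theta)/n$. We study how close it can be when $d$ is large.

There are two classical equivariant estimators of $\theta$. One is the maximum likelihood estimator (MLE), which minimizes $t\mapsto\sum_jV(X_j-t)$. If there are several minimizers, we fix any measurable equivariant choice, such as the one nearest to $X_1$. The other is Pitman's estimator
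\[
\frac{\int t\,e^{-\sum_jV(X_j-t)}\,dt}{\int e^{-\sum_jV(X_j-t)}\,dt}.
\]
In high dimension, plugging either of them into $f$ creates a large bias. The iterated bootstrap \cite{HM,KZ1} reduces it as follows. Given an estimator $\hat\theta$, let
\[
(\B f)(\theta):=\E_\theta f(\hat\theta)-f(\theta),\qquad f_j:=\sum_{i=0}^j(-1)^i\B^if.
\]
The sum telescopes under expectation:
\begin{equation}\label{eq:bias}
\E_\theta f_j(\hat\theta)-f(\theta)=(-1)^j(\B^{j+1}f)(\theta).
\end{equation}

The closest earlier result is due to Koltchinskii and Wahl \cite{KW}. They assume that $V$ is strictly convex, that $V''$ is bounded and Lipschitz, that $\I$ is bounded from below and that $d/n$ is small. For the MLE and for $f$ in the unit ball of $C^s$, where $s=k+1+\rho$ and $\rho\in(0,1]$, they prove that
\begin{equation}\label{eq:KW}
\bigl\|f_k(\hat\theta)-f(\theta)-\ip{f'(\theta)}{\zeta}\bigr\|_{\psi_{2/3}}\lesssim\sqrt{\frac{c(V)}n}\Bigl(\frac dn\Bigr)^{\rho/2}+\Bigl(\frac dn\Bigr)^{s/2},
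\end{equation}
where $c(V)$ is the Poincar\'e constant of $\xi$. They also conjecture that Pitman's estimator leads to efficient estimation. The recent proof of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}, which builds on work of Song and Zhang, and \cite{BK}) allows one to replace $c(V)$ by the norm of the covariance $\Sigma$ of $\xi$. It leaves the other hypotheses and the exponents in \eqref{eq:KW} unchanged, and we do not use it.

Estimators based on the sample mean were studied in \cite{KZ1,KZ2} and, for general mean parameters, in \cite{CK}. In a location family their limit variance is $\ip{\Sigma f'(\theta)}{f'(\theta)}$, which is usually larger than $\sigma_f^2(\theta)$. The general results of \cite{K22,KL} take as their input a base estimator with a good Gaussian approximation, or with good bounds on its linear forms. Such properties have to be established for the model at hand.

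We determine the optimal form of \eqref{eq:KW}, under weaker assumptions and for both estimators. Instead of differentiating $\hat\theta$ with respect to the data, we approximate it by a bounded number of Picard iterations of a gradient flow (for the MLE) or of a Langevin diffusion (for Pitman's estimator). These iterations are stable under a change of one observation. Their fluctuations are controlled by the concentration of the score $V'(\xi)$, which is dimension-free, and by a generalization bound for stable algorithms. A separate argument, based on Gaussian smoothing, deals with non-smooth $V$.

Throughout, $\|\cdot\|$ is the Euclidean norm or the operator norm, and $B(r)$ is the closed ball of radius $r$ centered at $0$. We write $A_1\lesssim A_2$ if $A_1\le CA_2$. This constant, and all constants denoted by $c,C,C_0,\dots$, depend only on $s$ and on the constants in the assumption in force. They do not depend on $n$ or $d$.

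\section{Main results}

For $\alpha>0$, let $\|Y\|_{\psi_\alpha}:=\sup_{p\ge1}p^{-1/\alpha}(\E\|Y\|^p)^{1/p}$. For $s=l+\rho$ with an integer $l\ge0$ and $\rho\in(0,1]$, let
\[
\|f\|_{C^s}:=\max_{0\le j\le l}\sup_x\|f^{(j)}(x)\|\vee\sup_{x\ne y}\frac{\|f^{(l)}(x)-f^{(l)}(y)\|}{\|x-y\|^\rho}.
\]
From now on $s=k+1+\rho$, with an integer $k\ge0$ and $\rho\in(0,1]$.

\begin{assumption}\label{A1}
$V$ is convex and differentiable, $\|V'(x)-V'(y)\|\le M\|x-y\|$ for all $x,y$, and $\I\succeq mI_d$, where $M,m>0$.
\end{assumption}

\begin{theorem}\label{th:main}
Suppose Assumption \ref{A1} holds, and let $\hat\theta$ be the MLE or Pitman's estimator. Then, for all $n,d\ge1$ and all $f\in C^s$,
\[
\sup_{\theta\in\R^d}\bigl\|f_k(\hat\theta)-f(\theta)-\ip{f'(\theta)}{\zeta}\bigr\|_{\psi_1}\lesssim\|f\|_{C^s}\Bigl[\frac{\sqrt d}n+\Bigl(\frac dn\Bigr)^{s/2}\Bigr].
\]
\end{theorem}

Since $c(V)\ge\|\I^{-1}\|\ge1/M$, this contains \eqref{eq:KW}. It also contains the variant of \eqref{eq:KW} given in \cite{KW} for strongly convex $V$. The factor $(d/n)^{\rho/2}$ has become $(d/n)^{1/2}$, the norm is stronger, and $V''$ need not be continuous, so that products of Huber densities are covered. The next proposition shows that the bound cannot be improved, for any family or by any estimator $T=T(X_1,\dots,X_n)$.

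\begin{proposition}\label{pr:lower}
Suppose Assumption \ref{A1} holds and $d\le n$. Then
\[
\sup_{\|f\|_{C^s}\le1}\inf_{T}\sup_{\theta\in\R^d}\bigl\|T-f(\theta)-\ip{f'(\theta)}{\zeta}\bigr\|_{L_2(\Pb_\theta)}\gtrsim\frac{\sqrt d}n+\Bigl(\frac dn\Bigr)^{s/2}.
\]
\end{proposition}

The $\psi_1$-norm cannot be replaced by a $\psi_\alpha$-norm with $\alpha>1$ either. Indeed, take the Gaussian model with $d=1$, $s\ge2$ and $f$ quadratic near $\theta$. Then $n$ times the remainder converges in law to a quadratic polynomial of a normal r.v.

We next drop the smoothness of $V$.

\begin{assumption}\label{A2}
$V$ is convex, $\|\ip{V'(\xi)}{u}\|_{\psi_1}\le K\|u\|$ for all $u\in\R^d$, and $\I\succeq mI_d$, where $K,m>0$.
\end{assumption}

This is weaker than Assumption \ref{A1}, by Lemma \ref{lem:score}. It holds with dimension-free constants for $V(x)={\rm const}+\sum_i|x_i|^p$ with any $p\ge1$, which includes Laplace noise, and for products of Gumbel densities. In Section \ref{sec:nonsmooth} we define a randomized equivariant estimator $\tilde\theta$, not depending on $f$, by a few perturbed steps of Fisher scoring.

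\begin{theorem}\label{th:nonsmooth}
Suppose Assumption \ref{A2} holds, and let $f_{k+1}$ be constructed from $\tilde\theta$. Then, for all $n,d\ge1$ and all $f\in C^s$,
\[
\sup_{\theta\in\R^d}\bigl\|f_{k+1}(\tilde\theta)-f(\theta)-\ip{f'(\theta)}{\zeta}\bigr\|_{L_2}\lesssim\|f\|_{C^s}\Bigl[\frac1{\sqrt n}\Bigl(\frac dn\Bigr)^{1/4}\log^2\Bigl(e+\frac nd\Bigr)+\Bigl(\frac dn\Bigr)^{s/2}\Bigr].
\]
\end{theorem}

Averaging $f_{k+1}(\tilde\theta)$ over the randomization gives a non-randomized estimator with the same bound.

\begin{corollary}\label{cor:eff}
Let $\hat T$ be the estimator of $f(\theta)$ in either theorem, under the corresponding assumption. For all $n,d\ge1$,
\[
\sup_{\|f\|_{C^s}\le1}\sup_{\theta}\|\hat T-f(\theta)\|_{L_2(\Pb_\theta)}\lesssim\Bigl(\frac1{\sqrt n}+\Bigl(\frac dn\Bigr)^{s/2}\Bigr)\wedge1,
\]
and this is the minimax rate. If $\sqrt n\,(d/n)^{s/2}\to0$, then the Wasserstein $W_2$-distance between $\sqrt n(\hat T-f(\theta))$ and $N(0,\sigma_f^2(\theta))$ tends to $0$, uniformly in $\theta$ and $\|f\|_{C^s}\le1$, and $\sigma_f^2(\theta)$ is the locally minimax variance.
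\end{corollary}

For Pitman's estimator, this is the statement conjectured in \cite{KW}. No condition on $\Sigma$ is needed.

\begin{remark}
A condition beyond $\I\asymp I_d$ is necessary. Let $d=1$ and $V(x)={\rm const}+n^2(|x|-n)_+^2$. Then $\I\asymp1$, but the density is at most $1/(2n)$. Hence the laws of the sample under $\theta=0$ and $\theta=1$ are at total variation distance at most $1/2$.
\end{remark}

\begin{remark}
The exponent $1/4$ in Theorem \ref{th:nonsmooth} cannot be increased when $s>3/2$. Take Laplace noise, $d=1$, $f(x)=x$ near $0$, and $h=n^{-1/2}$. For any estimator, the remainders at $\theta=0$ and $\theta=h$ differ by $h-\frac2n\#\{j:0<X_j<h\}$, which has fluctuations of order $n^{-3/4}$. By contiguity, they cannot both be $o(n^{-3/4})$. We do not know whether the logarithm is needed, or whether the MLE or Pitman's estimator can replace $\tilde\theta$ in Theorem \ref{th:nonsmooth}.
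\end{remark}

\section{Error bounds for the MLE and Pitman's estimator}\label{sec:error}

Assumption \ref{A1} is in force in Sections \ref{sec:error}--\ref{sec:bias}. We start with the concentration of the score. The proof is the Pr\'ekopa--Leindler argument of Maurey \cite{Ma} and of Bobkov and Ledoux \cite{BL}, with distances measured between gradients.

\begin{lemma}\label{lem:score}
Suppose that a measurable function $\Phi(x_1,\dots,x_n)$ changes by at most $\beta(\|V'(x_j)-V'(x_j')\|+1)$ whenever one argument $x_j$ is replaced by $x_j'$. Then $Y=\Phi(\xi_1,\dots,\xi_n)$ satisfies $\|Y-\E Y\|_{\psi_2}\lesssim\beta\sqrt n$.
\end{lemma}

\begin{proof}
First let $n=\beta=1$. A convex function with $M$-Lipschitz gradient satisfies
\[
V(x)\ge V(z)+\ip{V'(z)}{x-z}+\tfrac1{2M}\|V'(x)-V'(z)\|^2
\]
(see \cite[Theorem 2.1.5]{Ne}). Adding this to the same bound for $y$, with $z=(x+y)/2$, gives
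\[
V(x)+V(y)-2V(z)\ge\tfrac1{4M}\|V'(x)-V'(y)\|^2\ge\lambda(\Phi(x)-\Phi(y))-M\lambda^2-|\lambda|,\qquad\lambda\in\R.
\]
The Pr\'ekopa--Leindler inequality states that $u(x)v(y)\le w((x+y)/2)^2$ for all $x,y$ implies $\int u\int v\le(\int w)^2$. It yields $\E e^{\lambda Y}\,\E e^{-\lambda Y}\le e^{M\lambda^2+|\lambda|}$. By Jensen's inequality, $\E e^{\lambda(Y-\E Y)}\le e^{M\lambda^2+|\lambda|}$, so $Y-\E Y$ is subgaussian. Being centered, it satisfies $\E e^{\lambda(Y-\E Y)}\le e^{C\lambda^2}$. For general $n$, apply this bound conditionally to each increment of the Doob martingale of $Y$.
\end{proof}

In particular, the linear forms of $V'(\xi)$ are subgaussian. Under either assumption we therefore have $mI_d\preceq\I\preceq CI_d$. The change of variables $x\mapsto\I^{1/2}x$ preserves both assumptions, commutes with the MLE and with Pitman's estimator, and changes $C^s$-norms by bounded factors. So \emph{in all the remaining proofs we assume that $\I=I_d$}. We write
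\[
\eps:=\sqrt{d/n},\qquad\eps_t:=\sqrt{(d+t)/n},\qquad\bar s:=s\wedge2.
\]

Two standard facts will be used. First, suppose that $\E\|\Phi(\xi-h)\|^2$ is bounded for $h$ in a ball. Writing $\E\Phi(\xi-h)=\int\Phi(y)e^{-V(y+h)}dy$ and applying Fubini's theorem, we get
\begin{equation}\label{eq:diff}
\partial_u\,\E\Phi(\xi-h)=-\E\,\Phi(\xi-h)\ip{V'(\xi)}{u},
\end{equation}
in integrated form along segments. This holds under either assumption, and gives $\E V'(\xi)=0$.

Second, let $Y_1,\dots,Y_n$ be i.i.d. centered continuous processes on the ball $h_0+B(r)$ in $\R^d$, with $\|Y_1(h)-Y_1(h')\|_{\psi_\alpha}\le\|h-h'\|$. By chaining \cite{Di}, for $t\ge1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:chain}
\sup_h\Bigl|\frac1n\sum_{j}(Y_j(h)-Y_j(h_0))\Bigr|\lesssim\begin{cases}r\eps_t,&\alpha=2,\\ r(\eps_t+\eps_t^2),&\alpha=1.\end{cases}
\end{equation}

Let $g_n(h):=n^{-1}\sum_jV(\xi_j-h)$ and $\ell(x,h):=V'(x-h)-V'(x)-\E V'(\xi-h)$. Define
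\[
b(h):=h+\E V'(\xi-h),\qquad q_n(h):=\frac1n\sum_{j=1}^n\ell(\xi_j,h),\qquad N:=b+q_n.
\]
Then
\begin{equation}\label{eq:grad}
-g_n'(h)=\zeta-h+N(h).
\end{equation}
The function $\ell(x,\cdot)$ is $2M$-Lipschitz and vanishes at $0$, and $\E\ell(\xi,h)=0$. By \eqref{eq:diff}, $b'(h)u=\E(V'(\xi)-V'(\xi-h))\ip{V'(\xi)}{u}$. Hence
\begin{equation}\label{eq:b}
b(0)=0,\qquad\|b'(h)\|\le M\|h\|.
\end{equation}

\begin{lemma}\label{lem:modulus}
Let $0<a\le r$ and $t\ge1$. With probability at least $1-e^{-t}$, for all $h,h'\in B(r)$ with $\|h-h'\|\le a$,
\[
\|q_n(h)-q_n(h')\|\lesssim a\sqrt{\frac{d\log(er/a)+t}n}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:chain} with $\alpha=2$ to $\ip{\ell(\xi_j,\cdot)}{u}$ on $h_0+B(2a)$. Take the union bound over $h_0$ in an $a$-net of $B(r)$ and $u$ in a $1/2$-net of the unit sphere. There are at most $(15r/a)^d$ such pairs.
\end{proof}

Use this lemma with $h'=0$, $a=r=2^i\eps_t$ and $t+i+1$ in place of $t$, for $i=0,1,\dots$. Together with \eqref{eq:b} and the subgaussian bound on the linear forms of $\zeta$, it shows that, for some $C_0\ge1$ and all $t\ge1$, the event
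\[
\Omega_t:=\bigl\{\|\zeta\|\le C_0\eps_t\ \text{ and }\ \|N(h)\|\le C_0(\|h\|^2+\eps_t^2)\text{ for all }h\in\R^d\bigr\}
\]
has probability at least $1-2e^{-t}$.

To treat the two estimators together, put $\vartheta:=\hat\theta-\theta$ and define a random probability measure $\pi$. For the MLE, $\pi$ is the point mass at $\vartheta$. For Pitman's estimator, $\pi$ has density proportional to $e^{-ng_n}$. In both cases $\vartheta=\int h\,d\pi$ and $\int g_n'\,d\pi=0$, so \eqref{eq:grad} gives
\begin{equation}\label{eq:fixed}
\vartheta=\zeta+\int N\,d\pi.
\end{equation}

\begin{proposition}\label{pr:local}
Let $\eps_t\le c$ with $c$ small enough, and let $r:=4C_0\eps_t$. On $\Omega_t$,
\[
\pi\{\|h\|>r+x\}\le e^{-nrx/4},\quad x\ge0,\qquad\|\vartheta\|\lesssim\eps_t,\qquad\|\vartheta-\zeta\|\lesssim\eps_t^2.
\]
\end{proposition}

\begin{proof}
For a unit vector $v$, \eqref{eq:grad} gives $\ip{g_n'(rv)}{v}\ge r-\|\zeta\|-\|N(rv)\|\ge r/2$. By convexity, $\ip{g_n'(zv)}{v}\ge r/2$ for all $z\ge r$. So all the minimizers of $g_n$ lie in $B(r)$. Moreover, on $[r,\infty)$ the logarithmic derivative of $z\mapsto z^{d-1}e^{-ng_n(zv)}$ is at most $d/r-nr/2\le-nr/4$. Integration in polar coordinates now gives the first bound. As $nr^2\ge1$, it follows that $\int\|h\|^2d\pi\lesssim\eps_t^2$. The other two bounds follow from this and \eqref{eq:fixed}.
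\end{proof}

For a differentiable function $F$, set
\[
S_F(h):=F(h)-F(0)-\ip{F'(0)}{h},\qquad R_F:=F(\vartheta)-F(0)-\ip{F'(0)}{\zeta}=S_F(\vartheta)+\ip{F'(0)}{\vartheta-\zeta}.
\]

\begin{corollary}\label{cor:crude}
We have $\E(\|\vartheta\|\wedge1)\lesssim\eps$. If $\nu\in(1,2]$ and $\|F\|_{C^\nu}\le1$, then $\|R_F\|_{L_p}\lesssim\eps^\nu(1+p/d)$ for all $p\ge1$.
\end{corollary}

\begin{proof}
On $\Omega_t$ we have $\|\vartheta\|\wedge1\lesssim\eps_t$ and $|R_F|\lesssim\eps_t^\nu$. For $\eps_t\le c$, this follows from Proposition \ref{pr:local} and $|S_F(h)|\le\|h\|^\nu$. For $\eps_t>c$, it follows from $|R_F|\le2+\|\zeta\|$. Integrate these tail bounds.
\end{proof}

\section{Concentration bounds}\label{sec:conc}

In this section we show that the fluctuations of $R_F$ are much smaller than its size.

\begin{theorem}\label{th:conc}
If $\eps\le c$ with $c$ small enough and $\|F\|_{C^{\bar s}}\le1$, then
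\[
\|R_F-\E R_F\|_{\psi_1}\lesssim\frac{\eps^{\bar s}}{\sqrt d}+\eps^s.
\]
\end{theorem}

We need a generalization bound for stable algorithms. It is due to Nguyen-Cung and Nguyen \cite{NN}, who removed a logarithmic factor from the bound of \cite{BKZ}. A short proof is included for completeness. The reduction to the discrete cube and the counting of fixed points are, as far as we know, theirs.

\begin{lemma}\label{lem:stable}
Let $H(x;z)$, $x\in\R^d$, $z\in(\R^d)^n$, be measurable, with $|H|\le\beta_0$ and $\E H(\xi;z)=0$ for all $z$. Suppose that replacing one of the $n$ components of $z$ changes $H(x;z)$ by at most $\beta$. Then
\[
\Bigl\|\frac1n\sum_{j=1}^nH(\xi_j;\xi_1,\dots,\xi_n)\Bigr\|_{\psi_1}\lesssim\beta+\frac{\beta_0}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Consider functions $w_1,\dots,w_{n'}:\{-1,1\}^{n'}\to[-1,1]$, $n'\le n$, each of which changes by at most $1/(20n)$ when one sign is flipped. Put
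\[
Q(w):=\sum_\eta\prod_j\frac{1+\eta_jw_j(\eta)}2,
\]
and let $Q\le2^n$ be the supremum over all such systems, including the empty one. We claim that $Q\le2$.

Take i.i.d. $U_j$ uniform on $[-1,1]$, and call $\eta$ fixed if $\eta_j={\rm sign}(w_j(\eta)-U_j)$ for all $j$. Then $Q(w)$ is the expected number of fixed points. If there are several, let $J$ be the set of coordinates at which they do not all agree. For a fixed $\eta$ and $j\in J$, the number $U_j$ lies between $w_j(\eta)$ and $w_j(\eta')$ for another fixed $\eta'$. So $|U_j-w_j(\eta)|\le|J|/(20n)$. Summing over $J$ and $\eta$, we get
\[
Q(w)\le1+\sum_{J\ne\emptyset}\Bigl(\frac{|J|}{20n}\Bigr)^{|J|}\sum_\eta\prod_{j\notin J}\frac{1+\eta_jw_j(\eta)}2\le1+Q\sum_{i\ge1}\binom ni\Bigl(\frac i{10n}\Bigr)^i\le1+\frac Q2.
\]
For the second inequality, freeze the signs in $J$ and sum over the others. This proves the claim.

Now let $\xi_j^{\pm}$ be independent copies of $\xi$, let $\eta$ be a vector of independent random signs, and put $z^\eta:=(\xi_j^{\eta_j})_{j\le n}$. The sum in the lemma has the law of $Y:=\sum_jH(\xi_j^{\eta_j};z^\eta)$. The sum $Y':=\sum_jH(\xi_j^{-\eta_j};z^\eta)$ is centered given $z^\eta$, so $\E e^{\lambda Y}\le\E e^{\lambda(Y-Y')}$. We have
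\[
\lambda(Y-Y')=\sum_j\eta_jw_j(\eta),\qquad w_j(\eta):=\lambda\bigl(H(\xi_j^+;z^\eta)-H(\xi_j^-;z^\eta)\bigr).
\]
If $|\lambda|^{-1}=40(n\beta+\sqrt n\beta_0)$, then the claim applies conditionally on the $\xi_j^\pm$, and $|w_j|\le1/(20\sqrt n)$. Since $e^x\le(1+x)e^{x^2}$ for $|x|\le1/2$, we obtain $\E e^{\lambda Y}\le2e^{1/400}$ for both signs of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conc}]
\emph{Step 1: a good event.} Let $\delta:=8C_0\eps_d\asymp\eps$ and $a:=\eps^s+\eps/d^2$. Let $\Pi$ be the projection onto $B(\delta)$, and let $\Gamma(x)$ be the projection of $V'(x)$ onto $B(2\sqrt d)$. Put
\[
\zeta^*:=\frac1n\sum_{j=1}^n(\Gamma(\xi_j)-\E\Gamma(\xi)).
\]
Since $\E\|V'(\xi)\|\le\sqrt d$, Lemma \ref{lem:score} gives
\[
\E\|\zeta-\zeta^*\|^2\le n^{-1}\E(\|V'(\xi)\|-2\sqrt d)_+^2\lesssim e^{-cd}/n.
\]
Let $E$ be the intersection of $\Omega_d$, of $\{\|\zeta-\zeta^*\|\le\eps/d^2\}$ and of the event of Lemma \ref{lem:modulus} with $r=\delta$ and $t=d$. Then $\Pb(E^c)\lesssim e^{-cd}$.

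Cut a segment in $B(\delta)$ into pieces of length at most $a$, and recall \eqref{eq:b}. This shows that, on $E$,
\begin{equation}\label{eq:contr}
\|N(h)-N(h')\|\le\lambda(\|h-h'\|+a),\quad h,h'\in B(\delta),\qquad\lambda:=C\eps\sqrt{\log(e\delta/a)}.
\end{equation}
We have $\delta/a\lesssim\eps^{1-s}\wedge d^2$. Therefore, for small $\eps$,
\begin{equation}\label{eq:lambda}
\lambda\le\sqrt\eps\le\tfrac14,\qquad\lambda a\lesssim\eps^s+\eps^2/d.
\end{equation}
By Proposition \ref{pr:local}, on $E$ we also have $\int_{\|h\|>\delta}\|h\|^2d\pi\lesssim\eps^2e^{-d}$, whence
\begin{equation}\label{eq:tail}
\int\|h-\Pi h\|\,d\pi\lesssim\eps e^{-d},\qquad\int\|N(h)-N(\Pi h)\|\,d\pi\lesssim\eps^2e^{-d}.
\end{equation}

\emph{Step 2: Picard iteration.} Put $\kappa=0$ for the MLE and $\kappa=\sqrt{2/n}$ for Pitman's estimator. Let $W$ be a standard Brownian motion in $\R^d$, independent of the data. Given the data, draw $h_0\sim\pi$ independently of $W$ and solve
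\[
dh_t=-g_n'(h_t)\,dt+\kappa\,dW_t.
\]
The drift is Lipschitz and $\pi$ is invariant, so $h_t\sim\pi$ for all $t$. Write $\E'$ for the expectation given the data. With $G_t:=\kappa\int_0^te^{v-t}dW_v$, identity \eqref{eq:grad} gives
\[
h_t=\zeta+e^{-t}(h_0-\zeta)+G_t+\int_0^te^{v-t}N(h_v)\,dv.
\]
Define
\[
y_t^0:=0,\qquad y_t^{l+1}:=\Pi\Bigl(\zeta^*+G_t+\int_0^te^{v-t}N(y_v^l)\,dv\Bigr),\qquad D_l(t):=\E'\|\Pi h_t-y_t^l\|.
\]
Since $\Pi$ is $1$-Lipschitz, \eqref{eq:contr} and \eqref{eq:tail} imply that, on $E$,
\[
D_{l+1}(t)\le C_1(\eps e^{-t}+a)+\lambda\int_0^te^{v-t}D_l(v)\,dv,\qquad D_0(t)\le\delta.
\]
By induction, $D_l(t)\le2C_1(\eps e^{-t/2}+a)+\lambda^l\delta$. Fix $l=\lceil2s\rceil$ and $t=2s\log(1/\eps)$, and put $y:=y_t^l$. Then $D_l(t)\lesssim a$ on $E$. Combining this with \eqref{eq:fixed} and \eqref{eq:contr}--\eqref{eq:tail}, we get, on $E$,
\[
\|\vartheta-\E'y\|\lesssim a,\qquad\|\vartheta-\zeta-\E'N(y)\|\lesssim\eps^s+\eps^2/d.
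\]
Let $u:=F'(0)$ and
\[
R_1:=S_F(\E'y)+\ip{u}{\E'b(y)},\qquad R_2:=\ip{u}{\E'q_n(y)}.
\]
The function $S_F$ is $r^{\bar s-1}$-Lipschitz on $B(r)$. It follows that
\begin{equation}\label{eq:approx}
|R_F-R_1-R_2|\lesssim\eps^s+\eps^{\bar s}/d\quad\text{on }E.
\end{equation}

\emph{Step 3: stability.} The vector $y$ is a function of the data and of $W$. The following bounds hold for all values of both. Replace $\xi_j$ by $\xi_j'$, keeping $W$ fixed. Then $\zeta^*$ changes by $n^{-1}\|\Gamma(\xi_j)-\Gamma(\xi_j')\|$, and $N$ changes on $B(\delta)$ by at most $4M\delta/n$. Also, $N$ is $(1+M)$-Lipschitz. By induction over the $\lceil2s\rceil$ iterations, $y$ changes by at most
\[
\frac Cn\bigl(\|\Gamma(\xi_j)-\Gamma(\xi_j')\|+1\bigr)\lesssim\frac{\|V'(\xi_j)-V'(\xi_j')\|+1}n\wedge\frac{\sqrt d}n.
\]
On $B(\delta)$, both $S_F$ and $b$ are $C\eps^{\bar s-1}$-Lipschitz. So the first of these two bounds and Lemma \ref{lem:score} give
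\[
\|R_1-\E R_1\|_{\psi_2}\lesssim\eps^{\bar s-1}/\sqrt n=\eps^{\bar s}/\sqrt d.
\]
The second bound allows us to apply Lemma \ref{lem:stable} to $H(x;\xi_1,\dots,\xi_n):=\ip{u}{\E'\ell(x,y)}$, with $\beta_0\lesssim\eps$ and $\beta\lesssim\sqrt d/n$. It gives
\[
\|R_2\|_{\psi_1}\lesssim\sqrt d/n=\eps^2/\sqrt d.
\]

\emph{Step 4: conclusion.} We always have $|R_1|\lesssim\eps^{\bar s}$. By Corollary \ref{cor:crude} and the Cauchy--Schwarz inequality,
\[
\|(R_F-R_1)1_{E^c}\|_{L_p}\lesssim\eps^{\bar s}(1+p/d)e^{-cd/p}\lesssim p\,\eps^{\bar s}/d,\qquad p\ge1.
\]
With \eqref{eq:approx} and the bound on $R_2$, this gives $\|R_F-R_1\|_{\psi_1}\lesssim\eps^s+\eps^{\bar s}/\sqrt d$. It remains to center and to add the bound on $R_1-\E R_1$.
\end{proof}

\section{Bias reduction}\label{sec:bias}

For an equivariant estimator, $\B$ is a convolution operator, and the bounds we need are elementary (compare \cite{KZ1,KW}).

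\begin{lemma}\label{lem:bias}
Let $\vartheta$ be the error of any equivariant, possibly randomized, estimator such that $\E(\|\vartheta\|\wedge1)\lesssim\eps\le1$. If $\|f\|_{C^s}\le1$ and $j\le k+1$, then
\[
\|f_j\|_{C^{\bar s}}\lesssim1,\qquad\|f_j'-f'\|_{L_\infty}\lesssim\eps^{\bar s-1},\qquad\|\B^kf\|_{C^{1+\rho}}\lesssim\eps^k,\qquad\|\B^{k+2}f\|_{L_\infty}\lesssim\eps^s.
\]
\end{lemma}

\begin{proof}
We have $\B F=\E[F(\cdot+\vartheta)-F]$. So $\B$ commutes with differentiation and has norm at most $2$ on each $C^\nu$. For $\nu>1$, the formula $F(\cdot+h)-F=\int_0^1\ip{F'(\cdot+th)}{h}dt$ shows that $\|F(\cdot+h)-F\|_{C^{\nu-1}}\lesssim(\|h\|\wedge1)\|F\|_{C^\nu}$. Hence $\|\B F\|_{C^{\nu-1}}\lesssim\eps\|F\|_{C^\nu}$. For $\nu\le1$, Jensen's inequality gives $\|\B F\|_{L_\infty}\lesssim\eps^\nu\|F\|_{C^\nu}$. The four bounds follow by composing these estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
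Let $\|f\|_{C^s}\le1$. If $\eps>c$, the bound is trivial, since $|f_k|\le2^{k+1}$ and $\|\ip{f'(\theta)}{\zeta}\|_{\psi_2}\lesssim1$. Otherwise, put $F:=f_k(\theta+\cdot)$. By \eqref{eq:bias},
\begin{equation}\label{eq:decomp}
f_k(\hat\theta)-f(\theta)-\ip{f'(\theta)}{\zeta}=(R_F-\E R_F)+\ip{f_k'(\theta)-f'(\theta)}{\zeta}+(-1)^k(\B^{k+1}f)(\theta).
\end{equation}
By Corollary \ref{cor:crude}, Lemma \ref{lem:bias} applies. Theorem \ref{th:conc} bounds the first term by $C(\eps^{\bar s}/\sqrt d+\eps^s)$ in the $\psi_1$-norm. The second term has $\psi_2$-norm at most $C\eps^{\bar s-1}/\sqrt n=C\eps^{\bar s}/\sqrt d$. Since $\E\zeta=0$, we have $(\B^{k+1}f)(\theta)=\E R_{F_1}$ with $F_1:=(\B^kf)(\theta+\cdot)$. By Corollary \ref{cor:crude} with $\nu=1+\rho$, this is $O(\eps^k\eps^{1+\rho})=O(\eps^s)$. Finally, $\eps^{\bar s}/\sqrt d\le\eps^s+\sqrt d/n$.
\end{proof}

\section{Non-smooth potentials}\label{sec:nonsmooth}

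In this section we suppose Assumption \ref{A2}, with $\I=I_d$, and prove Theorem \ref{th:nonsmooth}. If $\eps>c$, we let $\tilde\theta$ be the MLE, and the bound is trivial. So let $\eps$ be small. Put
\[
\Lambda:=\log(1/\eps),\qquad A:=\Lambda^2\sqrt d,\qquad L:=\lceil2s\Lambda\rceil,
\]
and, for $l=0,\dots,L$,
\[
n_l:=\bigl\lceil2^{l-L-1}(1-\eps)n\vee\eps^{3/2}n\bigr\rceil,\qquad\delta_l:=A/\sqrt{n_l},\qquad\sigma_l:=\Lambda A/n_l.
\]
Then $\sum_ln_l\le n$, $n_{l-1}\le n_l\le2n_{l-1}$, $n_L\asymp n$, $\eps\le\delta_l\le\Lambda^2\eps^{1/4}$ and $0.6^L\le\eps^s$. Note also that $e^{-c\Lambda^2}$ is smaller than any fixed power of $\eps$.

Choose disjoint sets $J_l\subset\{1,\dots,n\}$ of sizes $n_l$, and independent standard normal vectors $Z_l$. Now let $\Gamma(x)$ denote the projection of $V'(x)$ onto $B(A)$. Let $\theta_0$ be the MLE based on the block $J_0$, and define
\begin{equation}\label{eq:scoring}
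\theta_l:=\theta_{l-1}+\frac1{2n_l}\sum_{j\in J_l}\Gamma(X_j-\theta_{l-1})+\sigma_lZ_l,\qquad\tilde\theta:=\theta_L.
\end{equation}
Gaussian smoothing was combined with a scoring step in \cite{GLP} to estimate $\theta$ itself; there the noise is added to the observations. Here it is added to the iterates, and its role is to make each step a contraction on Lipschitz test functions.

Let $g(h):=\E[V(\xi-h)-V(\xi)]$.

\begin{lemma}\label{lem:shift}
For $\|h\|\le c$ and $\|u\|=1$, we have $\|g''(h)\|\lesssim1$,
\[
\|\ip{V'(\xi-h)}{u}\|_{\psi_1}\lesssim1,\qquad\E|\ip{V'(\xi-h)-V'(\xi)}{u}|\lesssim\|h\|.
\]
\end{lemma}

\begin{proof}
By convexity, $e^{-V(y+h)}\le e^{-V(y)}e^{-\ip{V'(y)}{h}}$. So, for small $h$ and any $\Phi$,
\[
\E|\Phi(\xi-h)|\le\E|\Phi(\xi)|e^{-\ip{V'(\xi)}{h}}\le2\|\Phi(\xi)\|_{L_2}.
\]
This gives the $\psi_1$ bound. Next, $g'(h)=-\E V'(\xi-h)$, and \eqref{eq:diff} shows that $g''(h)=\E V'(\xi-h)\otimes V'(\xi)$. Hence $\|g''(h)\|\lesssim1$.

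Let $V_\eta$ be a mollification of $V$ at a small scale $\eta$. Then $V_\eta''\succeq0$, and $\E V_\eta''(\xi-h)$ is a local average of $g''$, so it is bounded. By the Cauchy--Schwarz inequality, $\E|\ip{V_\eta''(\xi-th)h}{u}|\lesssim\|h\|$ for $t\in[0,1]$. Integrate in $t$, let $\eta\to0$, and apply Fatou's lemma.
\end{proof}

We draw some consequences for $h\in B(\delta_{l-1})$ and $\|u\|=1$. The r.v. $Y:=\ip{V'(\xi-h)-V'(\xi)}{u}$ satisfies
\[
\E Y^2\le\Lambda^2\E|Y|+Ce^{-c\Lambda^2}\lesssim\Lambda^2\delta_l.
\]
Also $\|V'(\xi-h)\|_{\psi_1}\lesssim\sqrt d$, so the truncation is active with probability at most $Ce^{-c\Lambda^2}$. It therefore changes $\ip{V'(\xi-h)}{u}$ by at most $Ce^{-c\Lambda^2}$ in $L_2$, and
\begin{equation}\label{eq:omega}
\|\ip{\Gamma(\xi-h)-V'(\xi)}{u}\|_{L_2}\le\omega_l:=C\Lambda\sqrt{\delta_l}.
\end{equation}
The numbers $\omega_l$ tend to $0$ with $\eps$, uniformly in $l$, and $\sigma_l\lesssim\omega_ln_l^{-1/2}$. Put $\tilde b(h):=h+\E\Gamma(\xi-h)$. By \eqref{eq:diff} and \eqref{eq:omega},
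\begin{equation}\label{eq:btilde}
\tilde b'(h)u=u-\E\Gamma(\xi-h)\ip{V'(\xi)}{u},\qquad\|\tilde b'(h)\|\le\omega_l,\qquad\|\tilde b(0)\|\le\eps^2.
\end{equation}
The errors in \eqref{eq:scoring} satisfy $\theta_l-\theta=\Phi_l(\theta_{l-1}-\theta)$, where
\[
\Phi_l(h):=h+\frac1{2n_l}\sum_{j\in J_l}\Gamma(\xi_j-h)+\sigma_lZ_l.
\]

\begin{lemma}\label{lem:step}
Let $\phi:\R^d\to\R$ be $1$-Lipschitz. On $B(\delta_{l-1})$, we have $\Var\phi(\Phi_l(h))\lesssim1/n_l$, and the function $h\mapsto\E\phi(\Phi_l(h))$ is $0.6$-Lipschitz.
\end{lemma}

\begin{proof}
Let $\bar\phi(x):=\E\phi(x+\sigma_lZ_l)$. If $\|w\|\le\sigma_l/\Lambda$, the $\chi^2$-divergence of $N(x+w,\sigma_l^2I_d)$ from $N(x,\sigma_l^2I_d)$ is at most $e^{1/\Lambda^2}-1\le4/\Lambda^2$. By the Cauchy--Schwarz inequality, for every $v\in\R^d$,
\begin{equation}\label{eq:smooth}
\ip{\bar\phi'(x+w)-\bar\phi'(x)}{v}^2\le4\Lambda^{-2}\,\E\ip{\phi'(x+\sigma_lZ_l)}{v}^2.
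\end{equation}
The vectors $w_j:=\Gamma(\xi_j-h)/(2n_l)$ satisfy $\|w_j\|\le\sigma_l/\Lambda$ and $\E w_j\otimes w_j\preceq Cn_l^{-2}I_d$. Apply \eqref{eq:smooth} with $w=tw_j$ and $v=w_j$, take the expectation over $w_j$, and integrate over $t\in[0,1]$. For every $x$, this gives
\begin{equation}\label{eq:taylor}
\|\bar\phi(x+w_j)-\bar\phi(x)-\ip{\bar\phi'(x)}{w_j}\|_{L_2}\lesssim\frac1{\Lambda n_l}.
\end{equation}
In particular, $\|\bar\phi(x+w_j)-\bar\phi(x)\|_{L_2}\lesssim1/n_l$. Put $U:=h+\sum_{j\in J_l}w_j$. The Efron--Stein inequality gives $\Var\bar\phi(U)\lesssim1/n_l$. Given $U$, the Gaussian Poincar\'e inequality bounds the variance of $\phi(U+\sigma_lZ_l)$ by $\sigma_l^2\lesssim1/n_l$. This proves the first claim.

Fix $j\in J_l$ and a unit vector $u$. Differentiating as in \eqref{eq:diff}, we get
\[
\partial_u\E\phi(\Phi_l(h))=\E\ip{\bar\phi'(U)}{u}-n_l\,\E\,\bar\phi(U)\ip{V'(\xi_j)}{u}.
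\]
Let $x:=U-w_j$, which is independent of $\xi_j$. By \eqref{eq:smooth}, the first term equals $\E\ip{\bar\phi'(x)}{u}+O(1/\Lambda)$. By \eqref{eq:taylor}, \eqref{eq:btilde} and $\E V'(\xi_j)=0$,
\[
n_l\,\E\,\bar\phi(U)\ip{V'(\xi_j)}{u}=\tfrac12\E\ip{\bar\phi'(x)}{u-\tilde b'(h)u}+O(1/\Lambda).
\]
So the derivative is at most $\frac12+\omega_l+C/\Lambda\le0.6$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nonsmooth}]
\emph{Step 1: localization.} The formula for $g''$ and the bound on $\E Y^2$ above give $g''\succeq I_d/2$ on $B(\delta_0)$. Hence $g(h)\ge\delta_0^2/4$ when $\|h\|=\delta_0$. Apply \eqref{eq:chain} to the centered processes $V(\xi_j-h)-V(\xi_j)-g(h)$, $j\in J_0$, with $\alpha=1$ and $t=\Lambda^2$. This is justified by Lemma \ref{lem:shift}. With probability at least $1-e^{-\Lambda^2}$, their average is $O(\delta_0^2/\Lambda)$ on $B(\delta_0)$. On this event, convexity gives $\|\theta_0-\theta\|\le\delta_0$.

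For $h\in B(\delta_{l-1})$ we have $\E\Phi_l(h)=(h+\tilde b(h))/2$. By \eqref{eq:btilde} and by Bernstein's inequality applied to each coordinate,
\begin{equation}\label{eq:onestep}
\|\E\Phi_l(h)\|\le0.6\|h\|+\eps^2,\qquad\|\Phi_l(h)-\E\Phi_l(h)\|_{\psi_1}\lesssim\sqrt{d/n_l}=\delta_l/\Lambda^2.
\end{equation}
Since $0.6\,\delta_{l-1}\le0.85\,\delta_l$, it follows that $\Pb\{\|\Phi_l(h)\|>\delta_l\}\lesssim e^{-c\Lambda^2}$.

Let $\Pi_l$ be the projection onto $B(\delta_l)$, and define $y_0:=\Pi_0(\theta_0-\theta)$ and $y_l:=\Pi_l\Phi_l(y_{l-1})$. Then
\begin{equation}\label{eq:proj}
\Pb\{\tilde\theta-\theta\ne y_L\}\lesssim\eps^{2s},\qquad\|y_l-\Phi_l(y_{l-1})\|_{L_2}\lesssim\eps^s.
\end{equation}
By \eqref{eq:onestep}, $\|y_l\|_{L_4}\le0.6\|y_{l-1}\|_{L_4}+C\sqrt{d/n_l}$. As $0.6\sqrt2<1$, this gives $\|y_L\|_{L_4}\lesssim\eps$. In particular, Lemma \ref{lem:bias} applies to $\tilde\theta$.

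\emph{Step 2: concentration.} Let $v_l$ be the supremum of the standard deviation of $\phi(y_l)$ over all $1$-Lipschitz $\phi$. Condition on $y_{l-1}$ and apply Lemma \ref{lem:step} to $\phi\circ\Pi_l$. This gives $v_l\le Cn_l^{-1/2}+0.6\,v_{l-1}$. Since $v_0\le1$,
\begin{equation}\label{eq:vl}
v_l\lesssim n_l^{-1/2}+0.6^l.
\end{equation}

\emph{Step 3: linear forms.} Put $\zeta_0:=0$ and $\zeta_l:=\frac12\zeta_{l-1}+\frac1{2n_l}\sum_{j\in J_l}V'(\xi_j)$. Fix a unit vector $u$, and let $e_l$ be the standard deviation of $\ip{y_l-\zeta_l}{u}$. We have
\[
\Phi_l(y_{l-1})-\zeta_l=\tfrac12(y_{l-1}-\zeta_{l-1})+\tfrac12\tilde b(y_{l-1})+\Delta_l,
\]
where $\Delta_l$ is centered given the past. By \eqref{eq:omega}, $\|\ip{\Delta_l}{u}\|_{L_2}\lesssim\omega_ln_l^{-1/2}$. By \eqref{eq:btilde}, the standard deviation of $\ip{\tilde b(y_{l-1})}{u}$ is at most $\omega_lv_{l-1}$. Using \eqref{eq:proj} and \eqref{eq:vl}, we get
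\[
e_l\le\tfrac12e_{l-1}+C\bigl(\omega_ln_l^{-1/2}+0.6^l+\eps^s\bigr),\qquad\omega_ln_l^{-1/2}\lesssim2^{3(L-l)/4}\Lambda^2\sqrt{\eps/n}.
\]
As $e_0\le1$, it follows that $e_L\lesssim\Lambda^2\sqrt{\eps/n}+\eps^s$.

Next, $\zeta_L=\sum_{j\le n}\alpha_jV'(\xi_j)$, with $0\le\alpha_j\le1/((1-\eps)n)$ and $\sum_j\alpha_j=1-2^{-L}\ge1-\eps$. Therefore
\[
\E\ip{\zeta_L-\zeta}{u}^2=\sum_j\Bigl(\alpha_j-\frac1n\Bigr)^2\le\frac1n\Bigl(\frac1{1-\eps}-2(1-\eps)+1\Bigr)\lesssim\frac\eps n.
\]

\emph{Step 4: conclusion.} Let $\|f\|_{C^s}\le1$, and use \eqref{eq:decomp} with $k+1$ in place of $k$ and $\tilde\theta$ in place of $\hat\theta$. By Lemma \ref{lem:bias}, its last two terms are $O(\eps^{\bar s}/\sqrt d+\eps^s)$ in $L_2$. In the first term, \eqref{eq:proj} allows us to replace $\tilde\theta-\theta$ by $y_L$ at a cost of $O(\eps^s)$, because $F=f_{k+1}(\theta+\cdot)$ is bounded.

It remains to bound the standard deviation of $\ip{F'(0)}{y_L-\zeta}+S_F(y_L)$. Step 3 bounds that of the first summand by $C(\Lambda^2\sqrt{\eps/n}+\eps^s)$. If $s\le2$, then $\|S_F(y_L)\|_{L_2}\lesssim\|y_L\|_{L_4}^s\lesssim\eps^s$. If $s>2$, then $S_F$ is $C\delta_L$-Lipschitz on $B(\delta_L)$, so the standard deviation of $S_F(y_L)$ is at most $C\delta_Lv_L\lesssim\Lambda^2\eps/\sqrt n+\eps^s$. The total is $O(\Lambda^2\sqrt{\eps/n}+\eps^s)$, as claimed.
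\end{proof}

\section{Minimax lower bounds}

We keep the normalization $\I=I_d$.

\begin{proof}[Proof of Proposition \ref{pr:lower}]
\emph{The term $\eps^s$.} We use Nemirovski's construction \cite{Nem} (see also \cite{KZ1}). This part needs only Assumption \ref{A2}, and $d$ may be arbitrary. Let $r:=c_1(\eps\wedge1)$, with $c_1$ small. By comparison of volumes, $B(2r)$ contains $2^d$ points $\theta_\omega$, $\omega\in\{0,1\}^d$, at mutual distances at least $r$. Take a smooth function $\chi$ that equals $1$ near $0$ and vanishes on $[1/9,\infty)$, and put
\[
F_i(x):=c_2r^s\sum_\omega\omega_i\,\chi(\|x-\theta_\omega\|^2/r^2),\qquad i=1,\dots,d.
\]
For a small $c_2=c_2(s)$, we have $\|F_i\|_{C^s}\le1$. Moreover, $F_i(\theta_\omega)=c_2r^s\omega_i$ and $F_i'(\theta_\omega)=0$. So the linear term vanishes at every $\theta_\omega$.

Suppose that each $F_i$ has an estimator with $L_2$-error at most $c_2r^s/10$ at all these points. Then each bit $\omega_i$ can be recovered with error probability at most $1/25$. Let $\omega$ be uniform. By Fano's inequality for each of its independent bits, the mutual information between $\omega$ and the sample is at least $d/2$. On the other hand, by Lemma \ref{lem:shift}, the Kullback--Leibler divergence between two of the sample laws is $ng(\theta_{\omega'}-\theta_\omega)\lesssim nr^2\le c_1^2d$. For small $c_1$, this is a contradiction.

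\emph{The term $\sqrt d/n$.} Take $f$ with $\|f\|_{C^s}\le1$ and $f(x)=c_3\|x\|^2/2$ on $B(1)$. Suppose that
\[
Y_\theta:=T-f(\theta)-\ip{f'(\theta)}{\zeta}
\]
satisfies $\|Y_\theta\|_{L_2(\Pb_\theta)}\le\eta$ for all $\theta$. Let $G(\theta):=\E_\theta T$. Since $V''$ exists almost everywhere and is bounded, we can differentiate the likelihood twice in the weak sense. This shows that $G'$ is Lipschitz and that
\[
G'(\theta)=n\E_\theta T\zeta=f'(\theta)+n\E_\theta Y_\theta\zeta,\qquad\Delta G(\theta)=\E_\theta TD\quad\text{a.e.},
\]
where $\Delta$ is the Laplacian and
\[
D:=\sum_j\bigl(\|V'(\xi_j)\|^2-\Delta V(\xi_j)\bigr)+\sum_{i\ne j}\ip{V'(\xi_i)}{V'(\xi_j)}.
\]
The terms of the first sum are centered and have $L_2$-norm $O(d)$. The second sum is centered, has variance $2n(n-1)d$, and is uncorrelated with $\zeta$. As $d\le n$, we get $\|D\|_{L_2}\lesssim n\sqrt d$ and $\|\E D\zeta\|\lesssim d$. Hence, on $B(r)$ with $r\le1$,
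\[
\|G'(\theta)-c_3\theta\|\le\sqrt n\,\eta,\qquad|\Delta G(\theta)|\le C(n\sqrt d\,\eta+c_3rd).
\]
By the divergence theorem, the average of $\Delta G$ over $B(r)$ is $d/r$ times the average of the normal derivative of $G$ over the boundary. Thus
\[
c_3d-d\sqrt n\,\eta/r\le C(n\sqrt d\,\eta+c_3rd).
\]
Take $r=1\wedge(2C)^{-1}$ and use $d\sqrt n\le n\sqrt d$. This gives $\eta\gtrsim\sqrt d/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
The upper bound follows from Theorems \ref{th:main} and \ref{th:nonsmooth} and the boundedness of $\hat T$. If $\sqrt n\,\eps^s\to0$, both remainders are $o(n^{-1/2})$. The convergence in $W_2$ then follows from the central limit theorem, since the fourth moments of $\ip{V'(\xi)}{u}$, $\|u\|=1$, are uniformly bounded.

For the lower bounds, fix $\theta$ and consider the line through $\theta$ in the direction of $f'(\theta)$. Along it, the Fisher information of the sample is $n$. A $\cos^2$ prior on the segment of half-length $\tau/\sqrt n$ has information $\pi^2n/\tau^2$. As in \cite{KW}, the van Trees inequality \cite{GL} gives, for $\|f\|_{C^s}\le1$,
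\[
\inf_T\sup_{\|\theta'-\theta\|\le\tau/\sqrt n}\sqrt n\,\|T-f(\theta')\|_{L_2(\Pb_{\theta'})}\ge\frac{\sigma_f(\theta)-C(\tau/\sqrt n)^{\bar s-1}}{\sqrt{1+\pi^2/\tau^2}}.
\]
Letting $n\to\infty$ and then $\tau\to\infty$ proves local minimaxity. If $f$ is linear near $\theta$ and $\tau$ is a small constant, the subtracted term is absent, and the minimax risk is at least $c/\sqrt n$. The first part of the previous proof shows that it is also at least $c(\eps\wedge1)^s$.
\end{proof}

\end{document}
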